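\documentclass[twocolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\ii}{{\rm i}}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\RE}{{\rm Re}\,}

\begin{document}
\title{The mixing matrix from the imaginary parts of the terms of its determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For three generations and $\det V=1$, all terms of the determinant of the mixing matrix $V$ have the same imaginary part up to sign, the Jarlskog determinant. We show that for $N\ge4$ generations these imaginary parts determine the whole of $V$, under an explicit nonvanishing condition. For $N=4$ we express every $|V_{ia}|^2$ through them in closed form. The Jarlskog invariants alone determine almost every $V$ if $N\ge5$, but leave two or four solutions if $N=4$. The least number of CP-odd invariants that determine almost every $V$ is $(N-1)^2+1$.
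\end{abstract}

\maketitle

With three generations, weak CP violation is measured by the Jarlskog determinant $J=\IM V_{11}V_{22}V_{12}^*V_{21}^*$ \cite{Jarlskog85}. For an $N\times N$ unitary matrix $V$ its place is taken by the Jarlskog invariants $J_{ij}^{ab}$, where
\dis{
Q_{ij}^{ab}=V_{ia}V_{jb}V_{ib}^*V_{ja}^*=R_{ij}^{ab}+\ii J_{ij}^{ab}.
}
We choose $\det V=1$. Each term of the determinant is then invariant under the remaining rephasings, and we put
\dis{
y_\sigma=\IM V_{1\sigma(1)}V_{2\sigma(2)}\cdots V_{N\sigma(N)},\qquad \sigma\in S_N .
}
For $N=3$ all six $y_\sigma$ equal $-J$. This is the result of Kim and Seo \cite{KimSeo12}, obtained earlier from cofactors by Kuo and Lee \cite{KuoLee05}. The $y_\sigma$ then carry a single number, and their ratios say nothing about $V$.

We will show that for $N\ge4$ the ratios carry everything. A set of invariants {\it determines} $V$ if each $V'\in SU(N)$ with the same values is a rephasing of $V$. Their {\it ratios determine $V$ up to CP} if each $V'$ whose invariants are a common nonzero real multiple of those of $V$ is a rephasing of $V$ or of $V^*$. For CP-odd invariants that are not all zero, the second property implies the first. ``Almost every'' refers to the Haar measure. We repeatedly use that a real polynomial which is nonzero at one point of $SU(N)$ is nonzero almost everywhere.

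(A) {\it For $N=4$ the ratios of the $y_\sigma$ determine $V$ up to CP whenever $\det F\neq0$, where $F$ is the $3\times3$ matrix in Eq.~(\ref{eq:mF}). The moduli are given by Eq.~(\ref{eq:main}).}

(B) {\it For $N\ge5$ the ratios of the $y_\sigma$ determine $V$ up to CP whenever $J_{ij}^{ab}\neq0$ for all $i\ne j$, $a\neq b$.}

(C) {\it For $N\ge5$ the ratios of the $J_{ij}^{ab}$ determine almost every $V$ up to CP. For $N=4$ and almost every $V$, exactly two or four rephasing classes have the same $J_{ij}^{ab}$ as $V$.}

(D) {\it For $N\ge4$, almost every choice of $(N-1)^2+1$ real linear combinations of the $y_\sigma$ determines almost every $V$. No set of $(N-1)^2$ real polynomial rephasing invariants does so.}

The closest earlier result is that of Aleksan, Kayser and London \cite{AKL94}, who recover the $3\times3$ matrix from four angles of the unitarity triangles. An angle involves both $R_{ij}^{ab}$ and $J_{ij}^{ab}$, whereas we use imaginary parts only. For $N=4$ it is known that the 36 Jarlskog invariants are linear combinations of nine, and that these reduce generically to three once the moduli and real parts are given \cite{Jarlskog05,Suzuki09}. They have also been used to test CP conservation \cite{Cavazos19}, and Yang has written the four-generation phases through arguments of minors and of $\det V$ \cite{Yang25}. We know of no earlier recovery of the moduli from imaginary parts alone.

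Three elementary facts will be needed. Write $P_{ia}=|V_{ia}|^2$. By Jacobi's identity, the cofactor of a $2\times2$ minor of $V\in SU(N)$ is the complex conjugate of that minor. Hence the terms of $\det V$ that contain $V_{ia}V_{jb}$ add up to $P_{ia}P_{jb}-Q_{ij}^{ab}$, and
\dis{
J_{ij}^{ab}=-\sum_{\sigma(i)=a,\ \sigma(j)=b}{\rm sgn}(\sigma)\,y_\sigma .\label{eq:Jy}
}
For $N=3$ this is the result of \cite{KimSeo12,KuoLee05}. Next, for two rows $i\neq j$ the numbers $z_a=z_a^{ij}=V_{ia}V_{ja}^*$ sum to zero and form a unitarity polygon \cite{JS88}, with $Q_{ij}^{ab}=z_az_b^*$. Like any three vectors in a plane, they obey
\dis{
J_{ij}^{bc}z_a+J_{ij}^{ca}z_b+J_{ij}^{ab}z_c=0.\label{eq:plane}
}
The same holds for $w_i=V_{ia}V_{ib}^*$, with $Q_{ij}^{ab}=w_iw_j^*$. Lastly, a unitary matrix without zeros is determined by its cross ratios
\dis{
x_{ij}^{ab}=\frac{V_{ia}V_{jb}}{V_{ib}V_{ja}}=\frac{Q_{ij}^{ab}}{P_{ib}P_{ja}}.\label{eq:cross}
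}
Indeed, equal cross ratios give $V'=\Lambda_1V\Lambda_2$ with diagonal $\Lambda_{1,2}$, which are positive after a rephasing. Unitarity gives $V\Lambda_2^2=\Lambda_1^{-2}V$. As $V$ has no zeros, $\Lambda_2=\Lambda_1^{-1}$ is a multiple of the identity, and $V'=V$.

First, take $N=4$. Let $e_i$ be the standard basis of $\mathbb R^4$, and introduce the orthonormal basis
\dis{
h_0&=\tfrac12(1,1,1,1),\qquad\ \ \, h_1=\tfrac12(1,1,-1,-1),\\
h_2&=\tfrac12(1,-1,1,-1),\quad h_3=\tfrac12(1,-1,-1,1).
}
Below, $(p,r,t)$ and $(q,s,u)$ are cyclic permutations of $(1,2,3)$, while $(i,j,k,l)$ and $(a,b,c,d)$ are even permutations of $(1,2,3,4)$. The moduli are encoded in a $3\times3$ matrix $D$,
\dis{
P_{ia}=\tfrac14+\sum_{p,q}h_p(i)D_{pq}h_q(a).\label{eq:PD}
}
Define ten CP-odd invariants,
\dis{
m&=-\tfrac16\sum_\sigma y_\sigma=-\tfrac16\,\IM{\rm per}\,V,\\
F_{pq}&=-\tfrac12\sum_\sigma y_\sigma\sum_i h_p(i)h_q(\sigma(i)).\label{eq:mF}
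}
If the fourth generation decouples, $m=J$. Let $D_p$ and $F_p$ be the rows of $D$ and $F$, and write $\tilde x=(x_2x_3,x_3x_1,x_1x_2)$ for any $x\in\mathbb R^3$. We will prove that every $V\in SU(4)$ satisfies
\dis{
\boxed{(\det F)\,D_p=m\,F_r\times F_t+F_p\times(\tilde F_t-\tilde F_r).}\label{eq:main}
}
A cyclic permutation of the rows $2,3,4$ of $V$ permutes the index $p$ cyclically, and $V\to V^T$ transposes $D$ and $F$. Both leave $m$ unchanged. So each relation derived below comes with its cyclic and transposed images.

The array $J_{ij}^{ab}$ is antisymmetric in each pair of indices and sums to zero over any one index. The antisymmetric $4\times4$ matrices with zero row sums are exactly those with $(i,j)$ entry $g(k)-g(l)$, for a unique $g\perp h_0$. Hence there is a unique $4\times4$ matrix $\hat F$ with zero row and column sums such that
\dis{
J_{ij}^{ab}=\tfrac14(e_k-e_l)^T\hat F\,(e_c-e_d).\label{eq:JF}
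}
By Eqs.~(\ref{eq:Jy}) and (\ref{eq:JF}), $y_\sigma+\frac14\sum_i\hat F_{i\sigma(i)}$ does not change when two values of $\sigma$ are exchanged. It is therefore constant, and averaging over $\sigma$ gives
\dis{
y_\sigma=-\tfrac14\Big(m+\sum_i\hat F_{i\sigma(i)}\Big).\label{eq:y4}
}
Inserting this in Eq.~(\ref{eq:mF}) gives $F_{pq}=h_p^T\hat Fh_q$. Thus $F$ is equivalent to the Jarlskog invariants, and $m$ is the one further number contained in the $y_\sigma$.

We identify $x\in\mathbb R^3$ with $\sum_qx_qh_q\in\mathbb R^4$, whose components are written $x(a)$. Put $f=F_2+F_3$ and $g=F_2-F_3$. With $P_i$ the rows of $P$, we have
\dis{
4J_{12}^{ab}&=g(c)-g(d),\quad 4J_{34}^{cd}=f(a)-f(b),\\
P_1+P_2&=h_0+D_1,\quad P_1-P_2=D_2+D_3,\\
P_3+P_4&=h_0-D_1,\quad P_3-P_4=D_2-D_3.\label{eq:dict}
}
The squared minors
\dis{
S_{ij}^{ab}&=|V_{ia}V_{jb}-V_{ib}V_{ja}|^2\\
&=P_{ia}P_{jb}+P_{ib}P_{ja}-2R_{ij}^{ab},\label{eq:S}
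}
with $S_{ij}^{aa}=S_{ii}^{ab}=0$, obey
\dis{
S_{ij}^{ab}&=S_{kl}^{cd},\qquad \sum_bS_{ij}^{ab}=P_{ia}+P_{ja},\\
\sum_jS_{ij}^{ab}&=P_{ia}+P_{ib}.\label{eq:Slin}
}

We now derive linear equations for $D$. Let $\alpha_\pm=V_{1a}V_{2b}\pm V_{1b}V_{2a}$ and $\beta_\pm=V_{3c}V_{4d}\pm V_{3d}V_{4c}$, so that $\beta_-=\alpha_-^*$. Then
\dis{
\alpha_+\alpha_-^*&=\rho-2\ii J_{12}^{ab},\quad \rho=P_{1a}P_{2b}-P_{1b}P_{2a},\\
\beta_+\beta_-^*&=\rho'-2\ii J_{34}^{cd},\quad \rho'=P_{3c}P_{4d}-P_{3d}P_{4c}.
}
The product $\alpha_+\beta_+$ is a sum of four terms of the permanent. By Eq.~(\ref{eq:y4}) its imaginary part is $-m-F_1(a)-F_1(b)$. Multiplying the two lines and taking the imaginary part therefore gives
\dis{
2S_{12}^{ab}&\,[m+F_1(a)+F_1(b)]\\
&=\rho\,[f(a)-f(b)]+\rho'[g(c)-g(d)].
}
Sum over the six pairs $\{a,b\}$. By Eqs.~(\ref{eq:dict}) and (\ref{eq:Slin}) the left side becomes $2(m+D_1\cdot F_1)$. The right side becomes $(P_1-P_2)\cdot f+(P_3-P_4)\cdot g=2(D_2\cdot F_2+D_3\cdot F_3)$. Together with its two cyclic images, this equation implies
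\dis{
D_p\cdot F_p=m,\qquad p=1,2,3.\label{eq:lin1}
}

For the rows $1,2$, Eqs.~(\ref{eq:plane}) and (\ref{eq:dict}) say that $\sum_ag(a)z_a=0$. Multiply by $z_b^*$, take the real part and use Eq.~(\ref{eq:S}). Regarding $S_{12}$ as a symmetric $4\times4$ matrix, we get $S_{12}\,g=(g\cdot P_2)P_1+(g\cdot P_1)P_2$. The rows $3,4$ give the same relation with $f$. By Eqs.~(\ref{eq:dict}) and (\ref{eq:lin1}) these read
\dis{
2S_{12}\,g&=(g\cdot D_1)(D_1+h_0)+\chi\,(D_2+D_3),\\
2S_{34}\,f&=(f\cdot D_1)(D_1-h_0)-\chi\,(D_2-D_3),\label{eq:E}
}
where $\chi=D_2\cdot F_3-D_3\cdot F_2$. Contracting the first line with $f$ and the second with $g$, we find
\dis{
f^T(S_{12}-S_{34})\,g=2m\chi .
}
On the other hand, Eq.~(\ref{eq:Slin}) gives $S_{12}^{ab}-S_{34}^{ab}=S_{12}^{ab}-S_{12}^{cd}=D_1(a)+D_1(b)$ for $a\ne b$. Since $f,g\perp h_0$, the same quantity equals $-2\sum_aD_1(a)f(a)g(a)$. Now $f(a)g(a)=F_2(a)^2-F_3(a)^2$, and $\sum_ax(a)x'(a)^2=x\cdot\tilde x'$ for $x,x'\in\mathbb R^3$. So
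\dis{
m\,(D_r\cdot F_t-D_t\cdot F_r)=D_p\cdot(\tilde F_t-\tilde F_r).\label{eq:lin2}
}
Equations (\ref{eq:lin1}) and (\ref{eq:lin2}), with the three transposed images of Eq.~(\ref{eq:lin2}), are nine linear equations for $D$. Their coefficients depend only on $F$ and $m$.

For $\det F\ne0$, let $\bar D_p$ be the right side of Eq.~(\ref{eq:main}) divided by $\det F$. It clearly satisfies Eq.~(\ref{eq:lin1}). With $A=F_2\times F_3/\det F$ we have
\dis{
\bar D_2\cdot F_3&=A\cdot(\tilde F_3-\tilde F_1),\\
\bar D_3\cdot F_2&=A\cdot(\tilde F_2-\tilde F_1),\\
\bar D_1\cdot(\tilde F_3-\tilde F_2)&=m\,A\cdot(\tilde F_3-\tilde F_2),\label{eq:check}
}
so it satisfies Eq.~(\ref{eq:lin2}). In components,
\dis{
(\det F)\bar D_{pq}={}&m\,(F_{rs}F_{tu}-F_{ru}F_{ts})\\
&+F_{ps}F_{tq}F_{ts}+F_{pu}F_{rq}F_{ru}\\
&-F_{ps}F_{rq}F_{rs}-F_{pu}F_{tq}F_{tu}.
}
This shows that $F\to F^T$ transposes $\bar D$. Hence $\bar D$ solves the transposed equations as well.

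It remains to find one $V$ for which $\det F\ne0$ and the system is nonsingular. Let $K_1,K_2,K_3$ be the permutation matrices of $(12)(34)$, $(13)(24)$, $(14)(23)$. Take
\dis{
V=\prod_p(\cos\phi_p+\ii K_p\sin\phi_p)=v_0+\sum_pv_pK_p,
}
with $\phi_p=p\epsilon$ and small $\epsilon\neq0$. The matrices $P$ and $\hat F$ commute with all $K_p$, so $D$ and $F$ are diagonal. We have $v_0=\prod\cos\phi_p-\ii\prod\sin\phi_p$ and $v_p=\ii\phi_p+O(\epsilon^2)$. Summing Eq.~(\ref{eq:y4}) over the identity and these three permutations gives the first of
\dis{
m&=-\IM\Big(v_0^4+\sum_pv_p^4\Big)=4\phi_1\phi_2\phi_3+O(\epsilon^5),\\
D_{pp}&=1-2(\phi_r^2+\phi_t^2)+O(\epsilon^4).
}
So $m\neq0$, and the $F_{pp}=m/D_{pp}$ are nonzero with distinct squares. Here all $\tilde F_p$ vanish. A solution $X$ of the homogeneous system has $X_{pp}=0$, $X_{rt}F_{tt}=X_{tr}F_{rr}$ and $X_{tr}F_{tt}=X_{rt}F_{rr}$, whence $X=0$. The determinant of the system and $\det F$ are therefore nonzero for almost every $V$, and there $D=\bar D$. By continuity, Eq.~(\ref{eq:main}) holds for all $V$.

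Let $\det F\neq0$. Equation (\ref{eq:main}) is homogeneous of degree three in $(F,m)$, so the ratios of the $y_\sigma$ fix $P$. They also fix $S$, through Eq.~(\ref{eq:Slin}) and the cyclic images of Eq.~(\ref{eq:E}). To see this, let $\delta S$ be the difference of two solutions. By Eq.~(\ref{eq:Slin}),
\dis{
\delta S_{12}=\delta S_{34}=\sum_q\mu_{1q}K_q,
}
and cyclically, where $\mu$ has zero row and column sums. Then $\delta S_{12}h_q=2\mu_{1q}h_q$, and Eq.~(\ref{eq:E}) gives $\mu_{pq}F_{rq}=\mu_{pq}F_{tq}=0$. No column of $F$ is zero, so each column of $\mu$ has at most one nonzero entry. Since it sums to zero, $\mu=0$.

Thus a matrix $V'$ with proportional $y_\sigma$ has the same $P$ and $R$, and hence the same $|J_{ij}^{ab}|$. The factor of proportionality is $\pm1$. Replacing $V'$ by $V'^*$ if necessary, all $Q_{ij}^{ab}$ agree, so $z_a'^{\,ij}=\eta_{ij}z_a^{ij}$ with phases $\eta_{ij}$. As $F_r\pm F_t\neq0$, no polygon $z^{ij}$ is flat, and each has at least three nonzero sides. Each row of $V$ therefore has at most one zero, and any three rows are all nonzero in some column $a$. There $z_a^{ij}z_a^{jk}z_a^{ki}>0$, which forces $\eta_{ij}\eta_{jk}\eta_{ki}=1$ and so $\eta_{ij}=\eta_i\eta_j^*$. After a rephasing of the rows, $V_{ia}'V_{ja}'^*=V_{ia}V_{ja}^*$ for all indices, and the columns agree up to phases. This proves (A): {\it ten imaginary parts give all mixing angles and phases of four generations.}

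Second, take $N\ge5$, with no vanishing Jarlskog invariant. In particular $V$ has no zeros. The index conventions used for $N=4$ are now dropped. Fix $i\ne j$ and $a\neq b$, choose three further rows and three further columns, and match the remaining rows to the remaining columns in any fixed way. This selects twelve products in $\det V$, of the form $\tau_\pi$ and $x_0\tau_\pi$. Here $\pi\in S_3$ runs over the terms of the $3\times3$ block, each $\tau_\pi$ contains $V_{ib}V_{ja}$, and $x_0=x_{ij}^{ab}$. From their imaginary parts we form
\dis{
\ell_\pi(x)&=\IM(x_0\tau_\pi)-x\,\IM\tau_\pi,\\
{\cal C}(x)&=\prod_{\pi\ {\rm even}}\ell_\pi(x)-\prod_{\pi\ {\rm odd}}\ell_\pi(x).\label{eq:cubic}
}
So ${\cal C}$ is a real polynomial of degree at most three, with coefficients cubic in the $y_\sigma$. As in the uniqueness theory of tensor decompositions \cite{Kruskal77}, the point is that a pencil contains few product vectors. We have $\ell_\pi(x_0)=\tau_\pi^*\,\IM x_0\neq0$. The three even $\tau_\pi$ have the same product as the three odd ones, so ${\cal C}(x_0)=0$.

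Suppose that ${\cal C}$ vanished identically. By unique factorization of binary forms, an even $\ell_\pi$ would be a real multiple of an odd $\ell_{\pi'}$, and $\tau_\pi/\tau_{\pi'}$ would be real. But an even and an odd element of $S_3$ differ by a transposition. So $\tau_\pi/\tau_{\pi'}$ is a cross ratio, which is not real by assumption.

Therefore {\it $x_{ij}^{ab}$ is the unique nonreal root of ${\cal C}$ whose imaginary part has the sign of $J_{ij}^{ab}$.} That sign is given by Eq.~(\ref{eq:Jy}). If $y'_\sigma=\kappa y_\sigma$, then $V'$ also has no vanishing Jarlskog invariant, and ${\cal C}'=\kappa^3{\cal C}$. So $V'$ has the cross ratios of $V$ for $\kappa>0$, and those of $V^*$ for $\kappa<0$. This proves (B).

Third, we ask whether the $J_{ij}^{ab}$ alone are enough. Attach an unknown real symmetric bilinear form $B_{ij}$ on $\mathbb C=\mathbb R^2$ to each pair of rows, and a form $B^{ab}$ to each pair of columns. Consider the linear system
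\dis{
B_{ij}(z_a,z_b)=B^{ab}(w_i,w_j),\qquad i\neq j,\ a\neq b.\label{eq:BB}
}
One solution takes every form equal to $\RE zz'^*$, since both sides are then $R_{ij}^{ab}$. Call $V$ {\it rigid} if the multiples of this solution are the only ones. Rigidity is unaffected by rephasing.

Let $V$ be rigid with no vanishing Jarlskog invariant, and let $J_{ij}'^{\,ab}=\kappa J_{ij}^{ab}$ with $\kappa\ne0$. By Eq.~(\ref{eq:plane}), each polygon of $V'$ is the image of the corresponding polygon of $V$ under a real linear map of determinant $\kappa$. The pullbacks of $\RE zz'^*$ by these maps solve Eq.~(\ref{eq:BB}). So they all equal $\lambda\,\RE zz'^*$, with one $\lambda>0$. Then $P'_{ia}P'_{ja}=\lambda P_{ia}P_{ja}$ for all $i\neq j$, which gives $P'=\sqrt\lambda\,P$ and hence $\lambda=1$. The maps are orthogonal, $\kappa=\pm1$, and $Q'=Q$ or $Q'=Q^*$. By Eq.~(\ref{eq:cross}), $V'$ is a rephasing of $V$ or $V^*$. The method is constructive: $z_a$ may be replaced in Eq.~(\ref{eq:BB}) by its linear image $(J_{ij}^{a1},J_{ij}^{a2})$, and $w_i$ by $(J_{i1}^{ab},J_{i2}^{ab})$.

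Rigidity means that some minor of a given size of the system is nonzero. So it holds almost everywhere if it holds for one matrix. For $N=5$ take $V_{ia}=\omega^{ia}/\sqrt5$ with $\omega=e^{2\pi\ii/5}$. Order each pair so that $k=i-j$ and $l=a-b$ lie in $\{1,2\}$ modulo 5. Then $s=i+j$ and $u=a+b$ run freely over $\mathbb Z_5$. Every symmetric form is $2\RE(\alpha zz')+\beta\,\RE zz'^*$ with complex $\alpha$ and real $\beta$, so Eq.~(\ref{eq:BB}) becomes
\dis{
2\RE&[\alpha_k(s)\omega^{ku}]+c_{kl}\,\beta_k(s)\\
&=2\RE[\gamma_l(u)\omega^{ls}]+c_{kl}\,\delta_l(u),\label{eq:four}
}
with $c_{kl}=\cos(2\pi kl/5)\neq0$. Take the Fourier coefficient of frequency $k$ in $u$. It shows that $\alpha_k(s)$ is $c_{kl}\hat\delta_l(k)$ plus a combination of $\omega^{\pm ls}$, where $\hat\delta_l$ is the Fourier transform of $\delta_l$. This holds for both $l=1$ and $l=2$, so $\alpha_k(s)=c_{kl}\hat\delta_l(k)$ is constant. Now write Eq.~(\ref{eq:four}) with $3-k$ in place of $k$. Its left side has no frequency $k$ in $u$. The coefficient of frequency $k$ in $u$ and $0$ in $s$ then gives $\hat\delta_l(k)=0$. Hence $\alpha=0$, and by symmetry $\gamma=0$. Finally $\beta_k(s)=\delta_l(u)$ for all arguments, and $V$ is rigid.

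To pass from $n$ to $N=n+1$, let $V$ be a rigid $n\times n$ matrix without zeros. For $\xi\in\mathbb C^n$ put
\dis{
V_\epsilon=\begin{pmatrix}V&0\\0&1\end{pmatrix}\exp\epsilon\begin{pmatrix}0&\xi\\-\xi^\dagger&0\end{pmatrix}.
}
Divide by $\epsilon$ the polygons of those pairs of rows or columns that contain $N$. This does not change the rank of Eq.~(\ref{eq:BB}), and the system now has a limit as $\epsilon\to0$. In the limit, the equations with all indices at most $n$ are those of $V$. For $i,j,a,b\le n$ we have $z^{ij}_N\to0$ and $w^{ab}_N\to0$, so the equations with exactly one index $N$ become
\dis{
B_{iN}(V_{ia}\xi_a,V_{ib}\xi_b)&=0,\\
B^{aN}\big(V_{ia}(V\xi)_i^*,V_{ja}(V\xi)_j^*\big)&=0 .
}
For generic $\xi$ the arguments of each form are pairwise nonparallel in $\mathbb R^2$. A symmetric form on $\mathbb R^2$ for which three such vectors are mutually orthogonal is zero. The limit system thus has a one-dimensional space of solutions. The rank at small $\epsilon$ is at least the rank in the limit, so $V_\epsilon$ is rigid. This proves (C) for $N\ge5$.

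Finally, we count invariants. Let $\nu=(N-1)^2$, the number of physical parameters. Counting arguments and topological obstructions of this kind are familiar from pure-state tomography \cite{FSC05,HMW13}. We use the standard dimension theory of semialgebraic sets \cite{BCR98}.

Let $V$ satisfy the condition in (A) or (B), as almost every $V$ does. For each inequivalent $V'$ the vector $y(V')-y(V)$ is nonzero. The linear maps $L:\mathbb R^{N!}\to\mathbb R^{\nu+1}$ that annihilate it form a subspace of codimension $\nu+1$. These vectors range over a semialgebraic set of dimension at most $\nu$. So the maps $L$ for which $Ly$ fails to determine $V$ form a null set. By Fubini's theorem, almost every $L$ works for almost every $V$.

Conversely, let $\Phi$ be a list of $\nu$ real polynomial invariants, viewed as a map from the compact space ${\cal X}$ of rephasing classes to $\mathbb R^\nu$. If $d\Phi$ has rank below $\nu$ everywhere, the constant rank theorem shows that almost every $V$ lies on a fiber of positive dimension. Otherwise the rank is $\nu$ almost everywhere. Remove from ${\cal X}$ the matrices that are block diagonal up to permutations of rows and columns. On the rest, the rephasings modulo the trivial ones act freely, so the quotient is a $\nu$-manifold without boundary. The removed classes have dimension at most $(N-2)^2\le\nu-2$. Their image $Z$ is compact and semialgebraic, so $\mathbb R^\nu\setminus Z$ is connected, and $\Phi$ is proper over it.

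For a proper smooth map between manifolds without boundary of equal dimension, with connected target, the number of preimages of a regular value has constant parity \cite{OR09}. Here that parity is even, because $\Phi$ is bounded. By Sard's theorem and the rank condition, $\Phi(V)$ is a regular value outside $Z$ for almost every $V$. Hence {\it for almost every $V$, the number of classes with the same values of $\nu$ invariants is even or infinite.} This proves (D). For $N=4$ the bound $\nu+1=10$ is met by $m$ and $F$ themselves.

For $N=4$ the nine $F_{pq}$ alone thus admit an even or infinite number of classes, for almost every $V$. There are at most four if $\det F\ne0$. To see this, fix $F$. By Eq.~(\ref{eq:main}), $P$ is an affine function of $m$ whose leading coefficient has rank three. The products $D_p\cdot F_r$ with $p\neq r$ do not depend on $m$. So the right sides of Eqs.~(\ref{eq:Slin}) and (\ref{eq:E}) are affine in $m$, and so is their unique solution $S$. From $J^2=|Q|^2-R^2$ and Eq.~(\ref{eq:S}),
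\dis{
4(J_{ij}^{ab})^2={}&2S_{ij}^{ab}(P_{ia}P_{jb}+P_{ib}P_{ja})-(S_{ij}^{ab})^2\\
&-(P_{ia}P_{jb}-P_{ib}P_{ja})^2 .
}
Choose the indices so that the corresponding minor of the leading coefficient of $P$ is nonzero. This is then an equation of degree exactly four for $m$. By (A), each root gives at most one class. This completes the proof of (C).

The words ``almost every'' in (C) cannot be dropped for any $N$. Consider the circulant matrices
\dis{
V_{ia}=\frac{e^{\ii\theta}+C_{ia}}{N},\qquad C_{ia}=\cot\frac{\pi(i-a+\frac12)}{N}.
}
Since $C_{ia}=-\ii\sum_{k=1}^{N-1}e^{2\pi\ii k(i-a+1/2)/N}$, all eigenvalues of $V$ have modulus one. So $V$ is unitary, and it can be rephased to unit determinant. The addition formula gives $1+C_{ia}C_{ja}=(C_{ja}-C_{ia})\cot[\pi(i-j)/N]$, and therefore
\dis{
J_{ij}^{ab}=\frac{\sin2\theta}{N^4}\,(C_{ib}C_{ja}-C_{ia}C_{jb}).
}
For $0<\theta<\frac\pi4$, the four angles $\theta$, $\frac\pi2-\theta$, $\pi+\theta$ and $\frac{3\pi}2-\theta$ give the same Jarlskog invariants but four different values of $|V_{11}|$. For $N=4$ the matrix $C$ has rank three, so $\det F\ne0$ and the bound of four classes is attained. For any $N$, the bracket is a nonzero multiple of $\cos[\pi(i+j-a-b+1)/N]$, which never vanishes if $N$ is odd. For odd $N\ge5$, (B) then shows that the terms of the determinant separate these four matrices, although the Jarlskog invariants do not.

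Some condition is also needed in (A) and (B). For a $3\times3$ block with decoupled further generations, each $y_\sigma$ is $-J$ or zero, and we are back to the single number of \cite{KimSeo12}. We have not classified all such exceptional matrices.

\end{document}
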